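\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}
\title{Secure Computation of Two Functions\\ Has an Uncomputable Rate Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the secure multi-function computation model of G\"unl\"u, Bloch, and Schaefer, in which $J$ encoder-decoder pairs communicate publicly under joint secrecy and privacy constraints. The rate region has a single-letter characterization for $J=1$, whereas only bounds were proposed for $J\geq2$. We prove that no computable characterization exists for any $J\geq 2$, in either the lossless or the lossy setting. There is one finite memoryless source with rational probabilities and two functions for which the minimum secrecy-leakage rate is a noncomputable number, Turing equivalent to the halting problem. To show this, we determine the exact rate region of a class of two-function models. Among all codes for these models, it is optimal to match the bits known to one decoder with those known to the other and to publish the sums. The converse rests on an entropy inequality for erasures whose stability constant does not depend on the blocklength. We then show that the choice of matching reproduces the sofic value of any subgroup test, up to a rational affine map.
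\end{abstract}

\section{Introduction}
Suppose that several terminals measure a common source and send public messages, each of which lets a decoder with side information compute a function. An eavesdropper collects all messages and has a measurement of its own. For one encoder and one decoder, the smallest message rate was found by Orlitsky and Roche \cite{OR}, and secrecy and privacy constraints were studied by Tu and Lai \cite{TuLai}. G\"unl\"u, Bloch, and Schaefer \cite{GBS} introduced a remote source and characterized the single-function rate region with auxiliary random variables of bounded cardinality. For $J$ functions with joint leakage constraints, they stated inner and outer bounds that differ in their Markov conditions \cite[Theorems~3 and~4]{GBS}. A related model with two transmitters is treated in \cite{Gunlu}. The natural goal is a characterization for every $J$ like the one for $J=1$. We show that this goal is unattainable already for $J=2$.

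Several other communication problems are known to be undecidable. Li \cite{Li} proved this for the solvability of network coding problems. Wydaeghe \cite{Wyd} constructed a Gaussian network with many relays whose capacity is noncomputable. The introduction of \cite{Wyd} also reviews recent results for discrete memoryless channels, including Peng's inapproximability theorem for relay and interference channels and a two-user interference channel with noncomputable sum capacity. In \cite{Quantum}, quantum capacity is shown to be uncomputable by means of the subgroup tests of Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV,BCV}. These results concern transmission over channels or networks. We know of no earlier result of this kind for secure source coding or for the model of \cite{GBS}.

Like \cite{Quantum}, we start from subgroup tests and let permutations act on the positions in a block. The main work is a converse showing that arbitrary codes, including nonlinear and randomized ones, gain nothing over codes built from permutations. It uses derivatives of erasure entropies, as in \cite{MMU}, and the fact that revealing random coordinates removes pairwise correlations \cite{Montanari,RT}. To obtain one fixed source, we place infinitely many tests at geometrically decreasing densities. Related hierarchies are used for tilings in \cite{HM} and for subspaces in \cite{Wyd}.

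\subsection{Summary of Contributions}
\begin{itemize}
\item We determine the rate region of a class of two-function models and identify optimal codes, which are linear and make no errors. A two-bit member of the class shows that the multi-function inner bound, as stated in \cite{GBS}, contains tuples that are not achievable, and that the outer bound is not tight.
\item We show that the sofic value of every subgroup test is, up to a rational affine map, the minimum leakage rate of a model in this class.
\item We construct one model whose minimum leakage rate is noncomputable. For this model, no finite-letter inner or outer bound with bounded auxiliary alphabets is tight. Since the region for $J=1$ is single-letter, two functions is the smallest number for which this can happen.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:def} defines the models, Section~\ref{sec:res} states the results, and Section~\ref{sec:ex} evaluates an example. The three theorems are proved in Sections~\ref{sec:p1}--\ref{sec:p3}. Section~\ref{sec:con} concludes.

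\subsection{Notation}
Logarithms are binary, $H_b$ is the binary entropy function, and $[1\!:\!n]=\{1,\ldots,n\}$. Bits are added in $\F$. For a set $S$ of coordinates, $X_S=(X_u)_{u\in S}$. The unit vector at coordinate $u$ is $\mathbf e_u$, and $\triangle$ denotes symmetric difference. A \emph{matching} between disjoint sets $\cA$ and $\cB$ is a set of disjoint pairs $(a,b)\in\cA\times\cB$. It is \emph{perfect} if it covers both sets. Constants in $O(\cdot)$ are absolute. A real number is \emph{computable} if an algorithm approximates it to any requested accuracy.

\section{Problem Definitions}\label{sec:def}
\subsection{Multi-Function Computation}
We use the model of \cite{GBS}. An i.i.d.\ source $X^n$ is measured through the memoryless channel $\prod_{j=1}^JP_{\widetilde X_j|X}P_{Y_jZ_j|X}$, and all alphabets are finite. Encoder $j$ maps $\widetilde X_j^n$ to a message $W_j\in\mathcal W_j$. From $(W_j,Y_j^n)$, decoder $j$ estimates the $n$ values of a function $f_j(\widetilde X_j,Y_j)$.

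\begin{definition}
A tuple $(R_{\rm s},R_{{\rm w},[1:J]},R_{\ell,{\rm Dec},[1:J]},R_{\ell,{\rm Eve}})$ is \emph{achievable} if for every $\delta>0$ some code has probability of error at most $\delta$ and satisfies, for all $j$,
\begin{align*}
I(\widetilde X^n_{[1:J]},Y^n_{[1:J]};W_{[1:J]}|Z^n_{[1:J]})&\leq n(R_{\rm s}+\delta),&
\log|\mathcal W_j|&\leq n(R_{{\rm w},j}+\delta),\\
I(X^n;W_{[1:J]}|Z^n_{[1:J]})&\leq n(R_{\ell,{\rm Eve}}+\delta),&
I(X^n;W_j|Y_j^n)&\leq n(R_{\ell,{\rm Dec},j}+\delta).
\end{align*}
The closure of the set of these tuples is $\mathcal R_{\rm mf}$, and $R^*$ is the least $R_{\rm s}$ in it. The lossy region $\mathcal R_{\rm mf,D}$ is obtained by replacing the error constraint with expected per-letter distortions of at most $D_j+\delta$.\hfill$\lozenge$
\end{definition}

\subsection{Exchange Models}
In the following models, each decoder knows one half of the source and wants the other.

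\begin{definition}
An \emph{exchange model} has $J=2$, a source $X=(A,B)$ uniform on $\F^m\times\F^m$, and
\[
\widetilde X_1=\widetilde X_2=X,\qquad Y_1=A,\quad f_1=B,\qquad Y_2=B,\quad f_2=A.
\]
The measurement $Z_2$ is constant, and $Z_1=Z=(S,L,X_S,LX)$. Here $S$ contains each of the $2m$ coordinates independently with probability $1/4$, $L$ is a random binary matrix with $2m$ columns and finitely many possible values, and $X,S,L$ are independent. The model is \emph{$\epsilon$-sparse} if each column of $L$ is nonzero with probability at most $\epsilon$. It is \emph{rational} if its probabilities are rational.\hfill$\lozenge$
\end{definition}

For blocklength $n$, let $\cA$ and $\cB$ be the sets of the $N=nm$ coordinates of $A^n$ and of $B^n$. We again write $S$ for the set of revealed coordinates and $L$ for the block-diagonal matrix of the whole block. For a perfect matching $\sigma$ between $\cA$ and $\cB$, put
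\begin{equation}\label{eq:k}
k_n(\sigma)=\E\dim\bigl\{x\in\F^{\cA\cup\cB}:\ x_a=x_b\text{ for all }(a,b)\in\sigma,\ x_S=0,\ Lx=0\bigr\}.
\end{equation}

\subsection{Scores of Permutations}
\begin{definition}
Fix finitely many generators. An \emph{action} assigns to each of them a permutation of the same nonempty finite set. A \emph{score} $\varphi$ consists of finitely many words in the generators and their inverses, together with a table that assigns a rational number $\varphi(x)$ to a point $x$ according to which of the words fix $x$. Its \emph{value} $\val(\varphi)$ is the supremum, over all actions, of the average of $\varphi(x)$.\hfill$\lozenge$
\end{definition}

A subgroup test \cite{BCLV} with rational probabilities defines a score, namely the probability that the test accepts the stabilizer of $x$. The value of this score is the sofic value of the test. We use the following theorem, which is the only deep result that we quote.

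\begin{proposition}[\cite{BCLV,BCV}]\label{prop:AL}
The halting problem reduces to the following task: given a subgroup test and a rational $\delta>0$, find a rational number within $\delta$ of its sofic value.
\end{proposition}

\section{Rate Regions}\label{sec:res}
\subsection{Exchange Models}
The first theorem gives the region of every sufficiently sparse exchange model.

\begin{theorem}\label{th:region}
There is an absolute rational constant $\epsilon_0\in(0,1/2]$ such that, for every $\epsilon_0$-sparse exchange model, $\mathcal R_{\rm mf}$ is the set of tuples with
\[
R_{{\rm w},j}\geq m,\quad R_{\ell,{\rm Dec},j}\geq m\quad(j=1,2),\qquad R_{\rm s}\geq R^*,\quad R_{\ell,{\rm Eve}}\geq R^*,
\]
where
\begin{equation}\label{eq:Rstar}
R^*=H(X|Z)-\sup_{n\geq1}\max_\sigma\frac{k_n(\sigma)}{n}.
\end{equation}
For Hamming distortion, the section $D_1=D_2=0$ of $\mathcal R_{\rm mf,D}$ is the same set. Randomized encoders do not enlarge it.
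\end{theorem}

The optimization in \eqref{eq:Rstar} can express the value of any score.

\begin{theorem}\label{th:univ}
From a score $\varphi$ one can compute a rational $\epsilon_0$-sparse exchange model and rational numbers $\alpha$ and $\beta>0$ such that $R^*=\alpha-\beta\val(\varphi)$.
\end{theorem}

\subsection{Lossless and Lossy Multi-Function Computation}
Our main result concerns one fixed model.

\begin{theorem}\label{th:main}
There is a rational $\epsilon_0$-sparse exchange model for which $R^*$ is not computable. Approximating this number to arbitrary accuracy is Turing equivalent to the halting problem.
\end{theorem}

Call a number a \emph{finite-letter expression} if it is the minimum of a function built from entropies by rational linear combinations, maxima, and minima, over a compact set of distributions on fixed finite alphabets that is described by polynomial equations and inequalities with rational coefficients. Markov chains and admissibility are constraints of this kind. Any fixed number of source letters and of auxiliary random variables is allowed.

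\begin{corollary}\label{cor}
For every $J\geq2$ the following hold, both for $\mathcal R_{\rm mf}$ and for $\mathcal R_{\rm mf,D}$ at zero Hamming distortion.
\begin{enumerate}
\item For some rational model, the least $R_{\rm s}$ is not a finite-letter expression, and no computable sequence of lower bounds converges to it.
\item No algorithm finds the least $R_{\rm s}$ of every rational model to within one bit.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Pairs with constant measurements and functions change nothing, so let $J=2$. The lossy case follows from the lossless case by Theorem~\ref{th:region}.

A finite-letter expression is computable. Indeed, entropy has an explicit modulus of continuity, and Tarski's decision procedure determines which cells of a rational grid meet the feasible set. Enumerating matchings in \eqref{eq:Rstar} gives upper bounds that converge to $R^*$, so convergent lower bounds would also make $R^*$ computable. Thus 1) follows from Theorem~\ref{th:main}.

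Treating $r$ letters as one letter multiplies $R^*$ by $r$, because $\max_\sigma k_n(\sigma)$ is superadditive in $n$. An algorithm as in 2) would therefore compute $R^*$ to within $1/r$ for every $r$.
\end{IEEEproof}

The corollary does not exclude formulas with unbounded auxiliary alphabets, such as the one given for broadcast channels in \cite{SS}.

\begin{remark}\label{rem}
For $J\geq3$ the eavesdropper needs no side information. Make all $Z_j$ constant, and add a third encoder that observes $Z$ and must convey it to a decoder without side information. With $W=W_{[1:3]}$, the secrecy leakage is $I(Z^n;W)+I(X^n;W|Z^n)$. By Fano's inequality its rate is at least $H(Z)+R^*$, and $W_3=Z^n$ attains this noncomputable value.
\end{remark}

\section{Two-Bit Example}\label{sec:ex}
Let $m=1$ and $0<\epsilon\leq\epsilon_0$. Let $L$ reveal only $A$ with probability $\epsilon$, only $B$ with probability $\epsilon$, and nothing otherwise. A matched pair $(A_i,B_{i'})$ stays hidden with probability $\frac9{16}(1-2\epsilon)$ if $i=i'$, and with probability $\frac9{16}(1-\epsilon)^2$ if $i\neq i'$. Theorem~\ref{th:region} gives
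\[
R^*=\tfrac32(1-\epsilon)-\tfrac9{16}(1-\epsilon)^2>0 .
\]
The message $(A_1+B_2,A_2+B_1)$ is optimal, while the letterwise sum $A_i+B_i$ leaks $9\epsilon^2/16$ more bits per letter.

Now take $U_1=U_2=X$ and constant $V_1,V_2,Q$ in the inner bound of \cite[Theorem~3]{GBS}. Its secrecy constraint becomes
\[
R_{\rm s}\geq\min\{I(X;Z)-I(X;Y_1,Y_2),0\}+H(X|Z)=0 .
\]
Hence that inner bound is not valid as stated, and the outer bound, which contains it, is not tight. The expression uses the pooled side information $(Y_1,Y_2)$, which neither decoder has. This example does not affect the single-function results of \cite{GBS}.

\section{Proof of Theorem~\ref{th:region}}\label{sec:p1}
\subsection{Achievability Proof of Theorem~\ref{th:region}}
Fix a perfect matching $\sigma$ and send $W_1=W_2=(X_a+X_b)_{(a,b)\in\sigma}$. Both decoders recover $X^n$ without error. The storage rates and the leakage rates to the decoders equal $m$. Given the messages and $Z^n$, the source is uniform on a coset of the space in \eqref{eq:k}. Both leakages to the eavesdropper therefore equal $nH(X|Z)-k_n(\sigma)$.\hfill\IEEEQED

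\subsection{Converse Proof of Theorem~\ref{th:region}}
In the next two lemmas, $\cA$ and $\cB$ are disjoint sets of size $N$, and $X$ has an \emph{arbitrary} distribution on $\F^{\cA\cup\cB}$. The set $S$ is independent of $X$ and contains each coordinate independently with probability $1/4$.

\begin{lemma}\label{lem:ext}
There is an absolute $\epsilon_0>0$ with the following property. Let $L$ be a random binary matrix, independent of $(X,S)$, each of whose columns is nonzero with probability at most $\epsilon_0$. With $k(\sigma)$ defined as in \eqref{eq:k},
\[
\tfrac12H(X_\cA)+\tfrac12H(X_\cB)-H(X_S,LX|S,L)\leq\max_\sigma k(\sigma).
\]
\end{lemma}

Assume the lemma, and consider a possibly randomized code whose error probability, or whose expected Hamming distortion at each decoder, is at most $\delta\leq1/2$. Fano's inequality, applied letter by letter, gives $H(X^n|W_j,Y_j^n)\leq n\delta'$ with $\delta'=H_b(\delta)+m\delta$. Thus
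\[
\log|\mathcal W_j|\geq I(X^n;W_j|Y_j^n)\geq n(m-\delta').
\]
With $W=(W_1,W_2)$, we also have
\begin{align*}
H(X^n|W,Z^n)&\overset{(a)}{=}H(X^n|W)-H(X^n_S,LX^n|W,S,L)\\
&\overset{(b)}{\leq}\tfrac12H(A^n|W)+\tfrac12H(B^n|W)-H(X^n_S,LX^n|W,S,L)+n\delta'\\
&\overset{(c)}{\leq}\max_\sigma k_n(\sigma)+n\delta',
\end{align*}
where $(a)$ holds because $(S,L)$ is independent of $(X^n,W)$, $(b)$ averages the two Fano bounds, and $(c)$ applies Lemma~\ref{lem:ext} to the law of $X^n$ given each value of $W$. Both leakages to the eavesdropper equal $nH(X|Z)-H(X^n|W,Z^n)$. Letting $\delta\to0$ proves the converse.\hfill\IEEEQED

It remains to prove Lemma~\ref{lem:ext}.

\subsection{Stability of the Erasure Inequality}
The \emph{posterior} is the law of $X$ given the realization of $(S,X_S)$. Under the posterior, let $h_u$ be the entropy of $X_u$ and $h_{a+b}$ that of $X_a+X_b$. The \emph{cost} of a matching $M$ is
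\[
c(M)=\sum_{(a,b)\in M}h_{a+b}+\sum_{u\text{ not covered by }M}h_u .
\]
These quantities are random variables. Let $M[S]$ be the set of pairs of $M$ that avoid $S$, and put
\[
\Delta=\tfrac9{16}N-\tfrac12H(X_\cA)-\tfrac12H(X_\cB)+H(X_S|S).
\]

\begin{lemma}\label{lem:stab}
We have $\Delta\geq0$ and $H(X|X_S,S)=\frac9{16}N+O(\Delta)$. There are a perfect matching $\sigma$ that depends only on $X$, and a matching $M$ that depends only on $(S,X_S)$, such that
\[
\E\,c(M)+\E\,|M\triangle\sigma[S]|=O(\Delta).
\]
\end{lemma}

It is essential that this bound is linear in $\Delta$. We first collect some facts about bits. Fix $\theta=10^{-8}$ and $\gamma\in(0,1/2)$ with $H_b(\gamma)=\theta$. Let $V_u$ be $X_u$ plus independent Bernoulli$(\gamma)$ noise, and let $\chi_u=(-1)^{X_u}$. Under the posterior, define
\[
\nu_u=\E\chi_u,\quad C_{uv}=\operatorname{Cov}(\chi_u,\chi_v),\quad I_{uv}=I(X_u;X_v),\quad \tilde I_{uv}=I(V_u;X_v),\quad \mu_u=\min\{h_u,1-h_u\}.
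\]
Let $\Gamma$ be the sum of $C_{uv}^2$ over ordered pairs $u\neq v$ on the same side, that is, both in $\cA$ or both in $\cB$. Indices $a$ and $b$ always range over $\cA$ and $\cB$. Pinsker's inequality, the $\chi^2$ bound on divergence, and $H_b(x)\geq4x(1-x)$ give
\begin{equation}\label{eq:basic}
C_{uv}^2\leq2I_{uv},\qquad \nu_u^2\leq2(1-h_u),\qquad C_{uu}C_{vv}I_{uv}\leq2C_{uv}^2,\qquad C_{uu}\leq h_u .
\end{equation}

\begin{lemma}\label{lem:bits}
There are absolute constants $\eta\in(0,1/2)$ and $\zeta\in(0,\theta]$ such that every distribution of $X$ has the following properties.
\begin{enumerate}
\item If $h_u\leq\eta$, then $\tilde I_{uv}\leq I_{uv}/2$.
\item If $|\nu_u|,|\nu_v|\leq\zeta$, then $I_{uv}\leq(\frac34+\theta)C_{uv}^2+\frac14C_{uv}^4$.
\item $\sum_{a,b}C_{ab}^2\leq\frac12\sum_uh_u+\Gamma$. Moreover, $\sum_{a\in\cA'}\sum_bC_{ab}^2\leq2|\cA'|+\Gamma$ for every $\cA'\subseteq\cA$, and likewise with the sides exchanged.
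\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Write the divergence between $\pm1$ variables with means $x$ and $y$ as $(x-y)^2G(x,y)$. The mean of $\chi_u$ given $X_v$ is
\begin{equation}\label{eq:mean}
\nu'=\nu_u+\frac{\chi_vC_{uv}}{1+\chi_v\nu_v},
\end{equation}
and $I_{uv}=\E[(\nu'-\nu_u)^2G(\nu',\nu_u)]$.

1) The noise multiplies all means by $1-2\gamma$, so $\tilde I_{uv}=O(\E(\nu'-\nu_u)^2)$. On the other hand, $G(x,y)\to\infty$ uniformly in $x$ as $y\to1$. For $x$ near $1$ this holds because the second derivative of the divergence in $x$ is large between $x$ and $y$, and for other $x$ the divergence itself tends to infinity. The case $y\to-1$ is symmetric.

2) The function $G$ extends continuously to $[-1,1]\times[-\frac12,\frac12]$, and
\[
G(x,0)=\sum_{i\geq1}\frac{x^{2i-2}}{2i(2i-1)\ln2}\leq\frac34+\frac{x^2}4,
\]
since the coefficients sum to one and the first is below $3/4$. Now use \eqref{eq:mean}, uniform continuity, and $\E(\nu'-\nu_u)^2=C_{uv}^2/(1-\nu_v^2)$.

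3) Let $\Sigma_1$ and $\Sigma_2$ be the covariance matrices on $\cA'$ and $\cB$. Let $\sum_is_ix_iy_i^{\top}$ be a singular value decomposition of the cross-covariance matrix, with at most $|\cA'|$ terms. By Cauchy--Schwarz,
\[
s_i^2\leq(x_i^\top\Sigma_1x_i)(y_i^\top\Sigma_2y_i)\leq\tfrac12(x_i^\top\Sigma_1x_i)^2+\tfrac12(y_i^\top\Sigma_2y_i)^2 .
\]
For orthonormal $x_i$ and any matrix $\Sigma$, the sum $\sum_i(x_i^\top\Sigma x_i)^2$ is at most the sum of the squared entries of $\Sigma$. With $\cA'=\cA$ and $C_{uu}^2\leq h_u$, this gives the first bound. For the second, use $\frac12(x_i^\top\Sigma_1x_i)^2\leq1+(x_i^\top\Sigma_1^\circ x_i)^2$, where $\Sigma_1^\circ$ is the off-diagonal part, and the same inequality for $\Sigma_2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:stab}]
In Steps 1--3, the set $S$ has parameters $(p,q)$: it contains each $a$ with probability $p$ and each $b$ with probability $q$, independently.

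\textbf{Step 1: The erasure entropy.} Put $\Phi(p,q)=H(X_S|S)$ and $d=2N-H(X_\cA)-H(X_\cB)$. Every set function $F$ satisfies $\partial_p\E F(S)=(1-p)^{-1}\E\sum_a[F(S\cup\{a\})-F(S)]$. Therefore
\begin{equation}\label{eq:der}
\partial_p\Phi=\frac{\E\sum_ah_a}{1-p},\qquad
-\partial_p^2\Phi=\frac{\E\sum_{a\neq a'}I_{aa'}}{(1-p)^2},\qquad
-\partial_p\partial_q\Phi=\frac{\E\sum_{a,b}I_{ab}}{(1-p)(1-q)},
\end{equation}
and symmetrically in $q$. In particular, $\Phi$ is concave in each variable, so
\[
\Phi(p,q)\geq(1-q)\Phi(p,0)+q\Phi(p,1)\geq(1-q)pH(X_\cA)+qH(X_\cB)\geq N(p+q-pq)-d\max\{p,q\}.
\]
Since $\Delta=\Phi(\frac14,\frac14)-\frac7{16}N+\frac d2$, we get $\Delta\geq d/4\geq0$.

The function $\Phi-N(p+q-pq)+d$ is nonnegative and concave in each variable, and it is at most $3\Delta$ at $(\frac14,\frac14)$. It is therefore at most $48\Delta$ on $[0,1]^2$, and its first derivatives are $O(\Delta)$ on $[\frac18,\frac14]^2$. Hence
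\begin{align}
\Phi(p,q)&=N(p+q-pq)+O(\Delta),&&p,q\in[0,1],\label{eq:Phi}\\
\E\textstyle\sum_ah_a&=N(1-p)(1-q)+O(\Delta),&&p,q\in[\tfrac18,\tfrac14],\label{eq:h}
\end{align}
and \eqref{eq:h} also holds for $\cB$. The estimate of $H(X|X_S,S)=\Phi(1,1)-\Phi(\frac14,\frac14)$ follows.

\textbf{Step 2: Bits are nearly known or nearly uniform.} Let $p,q\in[\frac18,\frac14]$. Fix $S\cap\cA$, and let $T$ list $X_a$ for $a\in S$ and $V_a$ for $a\notin S$. Then $H(T)\geq N-d$ and $H(T,X_\cB)\geq N-d+\theta|\cA\setminus S|$. Concavity in $q$, followed by averaging over $S\cap\cA$, gives
\[
H(T,X_S|S)\geq N-d+\theta(1-p)qN .
\]
The posterior entropy of $V_a$ is a function $g(h_a)$, with $g(0)=\theta$ and $g(1)=1$. Subtract \eqref{eq:Phi}, use subadditivity of entropy, and add $\theta pN$ for the coordinates $a\in S$. This yields
\[
\E\textstyle\sum_ag(h_a)\geq\theta N+(1-\theta)N(1-p)(1-q)-O(\Delta).
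\]
By Mrs.\ Gerber's lemma \cite{WZ}, $g$ is strictly convex. Thus $g(h)\leq\theta+(1-\theta)h-c_0\min\{h,1-h\}$ for an absolute $c_0>0$. Comparing with \eqref{eq:h}, and repeating the argument for $\cB$, we obtain
\begin{equation}\label{eq:mu}
\E\sum_u\mu_u=O(\Delta),\qquad \E\sum_ag(h_a)=\theta N+(1-\theta)N(1-p)(1-q)+O(\Delta).
\end{equation}

\textbf{Step 3: A matching for each posterior.} The function $\kappa(p,q)=\E\min_Mc(M)$ is nonincreasing in each variable, because conditioning does not increase entropy. Write $\kappa(t)=\kappa(t,t)$. We claim that
\begin{equation}\label{eq:contr}
\kappa(t+2\tau)\leq\tfrac18\kappa(t)+O(\Delta/\tau^2),\qquad\tfrac18\leq t<t+2\tau\leq\tfrac14 .
\end{equation}
With $t_i=(1+2^{-i})/8$, this gives $\kappa(t_i)\leq\kappa(t_{i+1})/8+O(4^i\Delta)$. Since $\kappa\leq2N$, iteration then yields
\begin{equation}\label{eq:kappa}
\kappa(1/4)=O(\Delta).
\end{equation}

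To prove \eqref{eq:contr}, draw $S_0$ with parameters $(t,t)$, and let $M$ minimize the cost for its posterior. For $p,q\in[t+\tau,t+2\tau]$, enlarge $S_0$ to a set $S$ with parameters $(p,q)$ by adding the missing coordinates independently. Each is added with probability at least $\tau$. From now on, posterior quantities refer to $S$, so $\E\,c(M)\leq\kappa(t)$. Put
\[
\av{F}=\frac1{\tau^2}\int_{t+\tau}^{t+2\tau}\!\!\int_{t+\tau}^{t+2\tau}\frac{\E F}{(1-p)(1-q)}\,dp\,dq .
\]
The weight $1/((1-p)(1-q))$ lies in $[1,2]$. We write $x\preceq y$ for $x\leq y+O(\Delta/\tau^2)$, and $x\simeq y$ if this holds in both directions. Integrate \eqref{eq:der} and the identity $-\partial_q\E\sum_ag(h_a)=(1-q)^{-1}\E\sum_{a,b}\tilde I_{ab}$. By \eqref{eq:basic} and \eqref{eq:Phi}--\eqref{eq:mu},
\begin{equation}\label{eq:avg}
\av{\Gamma}\simeq0,\qquad
\av{\tfrac12\textstyle\sum_uh_u}\simeq\av{\sum_{a,b}I_{ab}}\simeq N,\qquad
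\av{\sum_{a,b}(I_{ab}-\tilde I_{ab})}\simeq\theta N .
\end{equation}
The last relation also holds with $\tilde I_{ba}$.

Call a coordinate $u$ \emph{frozen} if $h_u\leq\eta$. Call it \emph{regular} if $|\nu_u|\leq\zeta$ and $|C_{uv}|<1/2$ for all other $v$ on its side. Call the remaining coordinates \emph{exceptional}. By \eqref{eq:basic}, there are $O(\Gamma+\sum_u\mu_u)$ exceptional coordinates. We have $\mu_u=h_u$ for frozen $u$ and $\mu_u=1-h_u$ for regular $u$.

A pair $(a,b)$ is \emph{strong} if both coordinates are regular and $|C_{ab}|\geq0.9$. Strong pairs form a matching, since two partners of one coordinate would have covariance at least $0.8-3\zeta^2>1/2$ in absolute value. Let $M_0$ be the set of strong pairs in $M$, and define
\[
U=\tfrac12\sum_uh_u-|M_0|,\qquad \Xi=\Gamma+\sum_u\mu_u+\sum_{(a,b)\in M_0}h_{a+b}.
\]
Thus $U$ measures the uncertainty that $M_0$ leaves unmatched. We will show that new strong pairs account for almost all of it.

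\emph{(i) The error term is small.} Let $\mu_{a|b}$ be $\mu_a$ computed for the set $S\cup\{b\}$. Given $(X,S_0,S\setminus\{b\})$, the event $b\in S$ has probability at least $\tau$, and on this event $\mu_{a|b}=\mu_a$. Since $M$ is a matching, \eqref{eq:mu} gives $\E\sum_{(a,b)\in M}\mu_{a|b}=O(\Delta/\tau)$.

For a strong pair, \eqref{eq:mean} shows that, given either value of $X_b$, the sum $X_a+X_b$ takes one and the same value with probability above $0.94$. Both conditional entropies of $X_a$ are then below $1/2$, and the larger one is at least $h_{a+b}$. Each value of $X_b$ has probability above $1/3$, so the posterior mean of $\mu_{a|b}$ is at least $h_{a+b}/3$. Together with \eqref{eq:mu} and \eqref{eq:avg}, this proves $\av{\Xi}\simeq0$.

\emph{(ii) Bound on $U$.} Consider $(a,b)\in M\setminus M_0$. If one coordinate is frozen, then $\frac12(h_a+h_b)\leq\mu_a+\mu_b+h_{a+b}$. If both are regular, then the posterior mean of $\chi_a\chi_b$ is below $0.91$ in absolute value, so $h_{a+b}\geq H_b(0.045)>1/4$. There are $O(\Xi)$ other pairs. Hence $U\leq4c(M)+O(\Xi)$, and
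\begin{equation}\label{eq:U}
\av{U}\preceq8\kappa(t).
\end{equation}

\emph{(iii) Removing the old pairs.} For $(a,b)\in M_0$ we have
\[
1-\mu_a-h_{a+b}\leq I_{ab}\leq1,\qquad \tilde I_{ab}\leq1-\theta,\qquad |C_{ab}|\geq1-h_{a+b}-\mu_a-\mu_b .
\]
The last bound uses \eqref{eq:basic} and $H_b(x)\geq2x$ on $[0,\frac12]$. Let $\sum'$ denote the sum over all $(a,b)\notin M_0$. Subtracting the pairs of $M_0$ from \eqref{eq:avg} and from part 3) of Lemma~\ref{lem:bits} gives
\begin{equation}\label{eq:rest}
\av{U}\preceq\av{\textstyle\sum'I_{ab}},\qquad
\av{\sum'(I_{ab}-\tilde I_{ab})}\preceq\theta\av{U},\qquad
\av{\sum'C_{ab}^2}\preceq\av{U},
\end{equation}
and the middle relation also holds with $\tilde I_{ba}$.

\emph{(iv) Finding new pairs.} All differences $I_{ab}-\tilde I_{ab}$ are nonnegative. If $a$ is frozen, then $I_{ab}\leq2(I_{ab}-\tilde I_{ab})$ by part 1) of Lemma~\ref{lem:bits}, and symmetrically for $b$. So pairs with a frozen coordinate contribute $\preceq4\theta\av{U}$ to $\av{\sum'I_{ab}}$.

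If neither coordinate is frozen, then $I_{ab}=O(C_{ab}^2)$ by \eqref{eq:basic}. By part 3) of Lemma~\ref{lem:bits}, such pairs with an exceptional coordinate contribute $O(\Xi)$ in total. Let $\sum''$ be the part of $\sum'$ in which both coordinates are regular. Part 2) of Lemma~\ref{lem:bits} and \eqref{eq:rest} now give
\[
(1-4\theta)\av{U}\preceq\av{\textstyle\sum''I_{ab}}\preceq(\tfrac34+\theta)\av{U}+\tfrac14\av{\sum''C_{ab}^4},
\]
so $(1-20\theta)\av{U}\preceq\av{\sum''C_{ab}^4}$. Let $M_1$ consist of the pairs in $\sum''$ with $C_{ab}^2\geq1-\sqrt\theta$. Then $\sum''C_{ab}^4\leq(1-\sqrt\theta)\sum''C_{ab}^2+\sqrt\theta\,|M_1|$, and \eqref{eq:rest} implies
\begin{equation}\label{eq:new}
(1-20\sqrt\theta)\av{U}\preceq\av{|M_1|}.
\end{equation}

The pairs of $M_1$ are strong, so $M_0\cup M_1$ is a matching. They satisfy $h_{a+b}\leq H_b(\sqrt\theta)<0.002$. Hence $c(M_0\cup M_1)\leq2U-1.998|M_1|+\Xi$. Since $2-1.998\cdot0.998\in(0,1/64)$, relations \eqref{eq:new} and \eqref{eq:U} give
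\[
\kappa(t+2\tau)\leq\av{c(M_0\cup M_1)}\preceq\tfrac18\kappa(t).
\]
This proves \eqref{eq:contr}, and hence \eqref{eq:kappa}.

\textbf{Step 4: One matching for all erasure patterns.} Return to $p=q=1/4$, and put $s=9/16$. Take a matching of least cost and delete its pairs with $\min\{h_a,h_b\}<1/2$. Each deletion raises the cost by at most $2\min\{h_a,h_b\}$. The resulting matching $M$ avoids $S$, and $|M|\leq\sum_a(h_a+\mu_a)$. Also, the posterior entropy of $X$ is at most $|M|+c(M)$. By \eqref{eq:Phi}--\eqref{eq:mu} and \eqref{eq:kappa},
\begin{equation}\label{eq:M}
\E\,c(M)=O(\Delta),\qquad\E|M|=sN+O(\Delta).
\end{equation}

Let $S'$ be an independent copy of $S$, and let $M'$ be the matching that it produces for the same $X$. In addition to $X_{S\cup S'}$, reveal the sums over all pairs of $M$ and $M'$, and all bits that one of the two matchings leaves uncovered. This adds conditional entropy $O(\Delta)$. It determines $X$ up to one bit for each cycle of the multigraph $M\cup M'$, where a common pair counts as a cycle. A cycle avoids $S\cup S'$. Unless it is a common pair, it contains at least two pairs of $M[S']$. The set $S\cup S'$ has parameters $(1-s,1-s)$, so \eqref{eq:Phi} gives
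\[
s^2N-O(\Delta)\leq\tfrac12\E|M[S']|+\tfrac12\E|M\cap M'| .
\]
As $\E|M[S']|=s\E|M|$, we conclude that $\E|M\cap M'|\geq s^2N-O(\Delta)$.

Put $\pi_{ab}=\Pr[(a,b)\in M\mid X]$, which is at most $s$. Since $M$ and $M'$ are independent given $X$,
\[
\E\sum_{a,b}\pi_{ab}(s-\pi_{ab})=s\E|M|-\E|M\cap M'|=O(\Delta).
\]
The pairs with $\pi_{ab}>1/2$ form a matching $\sigma_0$ that depends only on $X$, and
\[
\E|M\triangle\sigma_0[S]|=\E\Bigl[\sum_{\pi_{ab}\leq1/2}\pi_{ab}+\sum_{\pi_{ab}>1/2}(s-\pi_{ab})\Bigr]\leq16\,\E\sum_{a,b}\pi_{ab}(s-\pi_{ab})=O(\Delta).
\]
By \eqref{eq:M}, $\E|\sigma_0|\geq N-O(\Delta)$. Any fixed rule for completing $\sigma_0$ to a perfect matching gives the required $\sigma$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:ext}}
Take $M$ and $\sigma$ from Lemma~\ref{lem:stab}. For a matching $M'$, let $r(M')$ be the rank of the vectors $L(\mathbf e_a+\mathbf e_b)$, $(a,b)\in M'$. Let $\cA(M')$ be the set of its endpoints in $\cA$. Say that $L$ \emph{touches} a coordinate if the corresponding column is nonzero.

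Fix $(S,X_S,L)$, and compute entropies under the posterior. Let $M_L$ be the set of pairs of $M$ with a touched coordinate. Let $T$ list the sums over the pairs of $M_L$ and the touched bits not covered by $M$. Given $T$, the vector $LX$ is an affine function of $X_{\cA(M_L)}$ of rank $r(M)$. Hence
\begin{equation}\label{eq:LX}
H(LX)\geq r(M)-H(T)-D(M_L),\qquad D(M')=|M'|-H(X_{\cA(M')}).
\end{equation}
Now average over $L$. Each pair belongs to $M_L$ with probability at most $2\epsilon_0$, so the mean of $H(T)$ is at most $2\epsilon_0c(M)$. Order $\cA(M)$. As in Shearer's inequality, the chain rule gives
\[
D(M_L)\leq\sum_{a\in\cA(M_L)}\bigl[1-H(X_a\mid X_{a'}:a'\in\cA(M),\,a'<a)\bigr].
\]
Thus the mean of $D(M_L)$ is at most $2\epsilon_0D(M)\leq2\epsilon_0(|M|+c(M)-H(X))$. By Lemma~\ref{lem:stab}, both error terms in \eqref{eq:LX} have overall expectation $O(\epsilon_0\Delta)$.

Moreover, $|r(M)-r(\sigma[S])|$ is at most the number of touched pairs in $M\triangle\sigma[S]$, whose expectation is $O(\epsilon_0\Delta)$. The left side of Lemma~\ref{lem:ext} therefore equals
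\begin{align*}
\tfrac9{16}N-\Delta-H(LX|X_S,S,L)&\leq\tfrac9{16}N-\E\,r(\sigma[S])-\Delta+O(\epsilon_0\Delta)\\
&\overset{(a)}{=}\E\,k(\sigma)-\Delta+O(\epsilon_0\Delta),
\end{align*}
where $(a)$ follows from rank-nullity, because $\sigma$ is independent of $(S,L)$. For a sufficiently small absolute $\epsilon_0$, the last expression is at most $\max_\sigma k(\sigma)$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{th:univ}}\label{sec:p2}
\subsection{A Normal Form for Scores}
A \emph{walk} $w$ is a sequence $(e_1,\ldots,e_\lambda)$ of $\lambda\geq2$ letters, with a set of \emph{checkpoints} $P_w\subseteq\{0,\ldots,\lambda\}$ that contains $0$ and $\lambda$. Given permutations $\sigma_e$ of $[1\!:\!n]$, put $x_j=\sigma_{e_j}(x_{j-1})$. Let $p_w$ be the fraction of starting points $x_0$ for which all $x_j$ with $j\in P_w$ coincide. We claim that, up to a known rational additive constant, $\val(\varphi)$ equals
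\begin{equation}\label{eq:normal}
\sup_{n,\,(\sigma_e)}\ \sum_wc_wp_w
\end{equation}
for a computable finite list of walks with rational weights $c_w$, in which
\begin{equation}\label{eq:linear}
\text{no walk repeats a letter, and two walks share at most one letter.}
\end{equation}

Pad each word of $\varphi$ with $ss^{-1}$, for a generator $s$, so that it has length at least two. Expand $\varphi$ as a multilinear polynomial in the indicators that its words fix $x$. A nonconstant monomial is described by the walk that applies its words in turn, with a checkpoint at the start and after each word.

To obtain \eqref{eq:linear}, introduce for each generator $s$ two letters $s,\bar s$ and the auxiliary walk $(s,\bar s)$. Replace each occurrence of $s$ in a monomial by a new letter $e$ and add the auxiliary walk $(\bar s,e)$. Replace each occurrence of $s^{-1}$ by a new letter $e$ and add $(s,e)$. Auxiliary walks have checkpoints $\{0,2\}$.

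Let $f$ be the sum of $1-p_w$ over the auxiliary walks. Each new letter differs from the permutation that it replaces on at most a fraction $f$ of the points. The weighted sum of the monomials thus changes by at most $\Omega f$, where $\Omega$ is the sum of their lengths multiplied by their absolute coefficients. Giving every auxiliary walk the weight $\Omega$ proves the claim.

\subsection{The Eavesdropper's Measurement}
A \emph{layer} is a pair $(e,w)$ such that the letter $e$ occurs in the walk $w$. Number the layers $l=1,\ldots,m$, and let $A$ and $B$ have one bit for each layer. Put
\[
\epsilon_1=\frac{\epsilon_0}{3m},\qquad\epsilon_2=\frac{\epsilon_1^2}{16},\qquad\epsilon_3=\frac{\epsilon_2^2}{4^{m+1}m^3}.
\]
The rows of $L$ are the linear forms revealed by the following choices. The choices are independent, except for the dependence specified in 4).
\begin{enumerate}
\item Each of $A_l$ and $B_l$ is revealed with probability $l\epsilon_1$.
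\item For each letter $e$, all sums of two $A$-bits of $e$ are revealed together with probability $\epsilon_2$. All $B$-bits of $e$ are revealed together with probability $\epsilon_2$.
\item For each walk $w$ and $1\leq j<\lambda$, the \emph{junction} $(w,j)$ is active with probability $\epsilon_3$. It then reveals $B_{(e_j,w)}+A_{(e_{j+1},w)}$, all other $B$-bits of $e_j$, and all other $A$-bits of $e_{j+1}$.
\item For each walk $w$, a vector $(g_j)_{j\in P_w}$ of indicators is drawn with probability
\[
\prod_{j\in P_w}\epsilon_3^{g_j}(1-\epsilon_3)^{1-g_j}+\xi_w(-1)^{\sum_jg_j}.
\]
If $g_0=1$, then $A_{(e_1,w)}$ is revealed. If $g_j=1$ with $j\geq1$, then $B_{(e_j,w)}$ is revealed.
\end{enumerate}
The rational numbers $\xi_w$, with $|\xi_w|\leq\epsilon_3^{|P_w|}$, are chosen below. Every proper subfamily of the indicators in 4) is i.i.d.\ Bernoulli$(\epsilon_3)$. Observations 3) and 4) together touch a given bit with probability at most $m\epsilon_3\leq\epsilon_2$. Since $m\epsilon_1+2\epsilon_2\leq\epsilon_0$, the model is $\epsilon_0$-sparse.

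\subsection{Optimal Matchings Are Aligned}
Call $\sigma$ \emph{aligned} if there are permutations $\sigma_e$ of $[1\!:\!n]$ such that $A_{i,(e,w)}$ is matched to $B_{\sigma_e(i),(e,w)}$ for all positions $i$ and all layers $(e,w)$. We show that an aligned matching maximizes $k_n$. Let $k^{(1)}$ be \eqref{eq:k} with only $S$ and observations 1), and let $k^{(2)}$ also include observations 2). In either case, $k_n$ is obtained by subtracting the expected rank of the remaining observations on the solution space.

\textbf{Pairs stay within a layer.} A bit of layer $l$ escapes $S$ and 1) with probability $r_l=\frac34(1-l\epsilon_1)\geq\frac12$. Writing $l(u)$ for the layer of a coordinate $u$, we have
\[
k^{(1)}(\sigma)=\sum_{(a,b)\in\sigma}r_{l(a)}r_{l(b)}=n\sum_lr_l^2-\frac12\sum_{(a,b)\in\sigma}(r_{l(a)}-r_{l(b)})^2 .
\]
Suppose that $D$ pairs join different layers. Each layer has equally many $A$-bits and $B$-bits in these pairs, so we can rematch them within layers. This raises $k^{(1)}$ by at least $D\epsilon_1^2/4=4\epsilon_2D$. The rank of 2)--4) grows by at most the number of new pairs that they touch, whose mean is at most $4\epsilon_2D$. Thus $k_n$ does not decrease.

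\textbf{Layers of a letter agree.} Now let all pairs lie within layers. The \emph{bundle} $(i,e)$ consists of the pairs whose $A$-bit has position $i$ and letter $e$. The solution space for $k^{(2)}$ is a direct sum over bundles. Suppose that the $B$-bits of a bundle occupy $j$ distinct positions. Its expected contribution is
\[
(1-\epsilon_2)^2\sum_lr_l^2+\epsilon_2(1-\epsilon_2)^j\prod_lr_l^2,
\]
where $l$ runs over the layers of $e$. Give all layers of $e$ the permutation of one of them. Only bundles with $j\geq2$ change, and each gains at least $\epsilon_2^24^{-m}/2=2m^3\epsilon_3$. A changed bundle has dimension at most $m$ and is touched by 3) or 4) with probability at most $2m^2\epsilon_3$. It therefore raises their expected rank by at most $2m^3\epsilon_3$. Again $k_n$ does not decrease.

\subsection{Evaluation for Aligned Matchings}
Let $\sigma$ be aligned, and regard each pair as one variable. Every equation in \eqref{eq:k} involves a single bundle, except for the sums revealed by junctions. Let $K_{i,e}$ be the solution space of the single-bundle equations of $(i,e)$. If an active junction of $w$ meets this bundle, then only its variable in layer $(e,w)$ can be nonzero.

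A walk $w$ and a starting point $x_0$ determine the bundles $(x_{j-1},e_j)$, $j\in[1\!:\!\lambda]$. The junction $(w,j)$ at position $x_j$ lies between the $j$-th of them and the next. A \emph{run} is a maximal segment of two or more of these bundles joined by active junctions of $w$. It is \emph{free} if all its spaces $K_{i,e}$ are nonzero. A bundle met by active junctions of two different walks has $K_{i,e}=0$. The junction sums force the variables along a run to be equal. Hence the dimension in \eqref{eq:k} is
\begin{equation}\label{eq:dim}
\sum_{(i,e)\text{ met by no active junction}}\dim K_{i,e}\ +\ \#\{\text{free runs}\}.
\end{equation}

Consider a term of the sum, or the event that a given segment is a free run. It is a fixed function of the random choices that act on its bundles. By \eqref{eq:linear}, each choice in the description of $(S,L)$ enters at no more than one position. Different choices are independent whether or not their positions coincide, unless all checkpoint indicators of one walk enter and lie at the same position. Since $0,\lambda\in P_w$ and $\lambda\geq2$, condition \eqref{eq:linear} allows this exception only when the segment is that whole walk. All other terms have rational expectations that depend neither on the permutations nor on the numbers $\xi_w$.

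For the whole walk $w$ to be a free run, its checkpoint indicators must all vanish. This has probability $(1-\epsilon_3)^{|P_w|}+\xi_w$ if the checkpoint positions coincide, and $(1-\epsilon_3)^{|P_w|}$ otherwise. Given that they vanish, the run is free with a rational probability $\rho_w$, which again depends neither on the permutations nor on the $\xi$'s. We have $\rho_w>0$, because it can happen that the junctions along the walk are active and no other observation acts on its bundles. Taking expectations in \eqref{eq:dim} gives
\[
\frac{k_n(\sigma)}n=\alpha_0+\sum_w\rho_w\xi_wp_w ,
\]
where $\alpha_0$ and the $\rho_w$ are rational and can be found by finite enumeration.

Choose $\xi_w=\beta c_w/\rho_w$ with a sufficiently small rational $\beta>0$. The entropy $H(X|Z)$ is an expected dimension, so it is rational too. Theorem~\ref{th:univ} now follows from \eqref{eq:Rstar} and \eqref{eq:normal}.\hfill\IEEEQED

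\section{Proof of Theorem~\ref{th:main}}\label{sec:p3}
We construct one score whose value determines the values of all scores.

\subsection{Reduction to Three Generators}
\begin{lemma}\label{lem:three}
From a score $\varphi$ one can compute a $\{0,1\}$-valued score $P$ on three generators $a,b,c$, and rational numbers $\alpha'$ and $\beta'>0$, such that $\val(P)=\alpha'+\beta'\val(\varphi)$.
\end{lemma}

\begin{IEEEproof}
After an affine change, $\varphi$ takes values in $\{0,\ldots,D\}$. Let it have $g$ generators and words of total length $\Lambda$. Put $T=D(\Lambda+1)+g+3$ and $u_s=a^{-s}ba^s$ for $s\in[1\!:\!g]$.

Call $x$ a \emph{root} if $c$ fixes $x$ and none of $ax,\ldots,a^{T-1}x$. A root is \emph{good} if all $u_s^{\pm1}x$ are roots. Let $P(y)=1$ exactly when $y=a^ix$ for a good root $x$ and some $0\leq i<T-D+\varphi(x)$, where $\varphi$ is evaluated with the generators $u_s$. This defines a score.

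Consider an action on $n$ points with $r$ roots, of which $q$ are not good. The points $a^ix$, for roots $x$ and $0\leq i<T$, are distinct, so $r\leq n/T$. Each $u_s$ restricts to a partial injection of the roots, which we extend to a permutation of them. This changes $\varphi$ at no more than $\Lambda q$ roots. Hence
\[
\sum_yP(y)\leq(T-D)(r-q)+r\val(\varphi)+D\Lambda q\leq\bigl(T-D+\val(\varphi)\bigr)\frac nT .
\]
Conversely, given an action for $\varphi$ on a set $\Omega$, use $\Omega\times\mathbb Z_T$. Let $a$ shift the second coordinate. Let $b$ act on $\Omega\times\{s\}$ as the $s$-th generator, and trivially elsewhere. Let $c$ fix exactly $\Omega\times\{0\}$. This shows that $\val(P)=(T-D+\val(\varphi))/T$.
\end{IEEEproof}

Let $P_1,P_2,\ldots$ be the outputs of the lemma for an effective list of all scores. Write $P_j$ as a string of length $|P_j|$ in disjunctive normal form. A literal is a word, with its letters in order of application, followed by a delimiter that says whether it should fix the point. One fixed finite automaton evaluates such strings, provided it is told at each delimiter whether the preceding word fixes the point.

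\subsection{A Universal Score}
Fix a deterministic one-tape Turing machine that runs forever as follows. For $j=1,2,\ldots$, it writes $P_j$ on a designated track and is in mode \emph{test} at one time $k_j$. It then erases the string in mode \emph{carry}, and is in mode \emph{pay} at one time $l_j$, where $k_j+|P_j|\leq l_j<k_{j+1}$. Outside the intervals $[k_j,l_j]$ it is \emph{idle}. The mode is part of its state. Its configuration at time $k\geq1$ is a string $\pi_k$ of length $k$, with the state written at the head, and $\pi_{k+1}$ is obtained from $\pi_k$ by a fixed local rule.

We may let points carry labels from a finite alphabet, and let a score read the labels at the images of $x$ under finitely many words. Indeed, a label bit can be represented by whether an extra generator fixes the point. Every labeling can be so represented after taking two copies of the action: the extra generator swaps the copies at the points that it must move.

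We use the generators $r,p_1,p_2,z,t,a,b,c$. A point is either blank or carries a tape symbol, a mode, a flag bit, a child number in $\{1,2\}$, an automaton state, and possibly a start mark. A \emph{row} begins at a start mark and follows $r$ until just before the next start mark. Distinct rows are disjoint. We impose the following rules.
\begin{enumerate}
\item The generator $r$ maps nonblank points to nonblank points. Mode and flag are constant along a row, and the mode agrees with any machine state written in the row.
\item A row of length one carries $\pi_1$. If $y$ is its point, then none of $zy,z^2y,z^3y$ is a row of length one.
\item For a row of length $k\geq2$ and $i=1,2$, the generator $p_i$ maps the first $k-1$ points, in order, onto a row whose first point has child number $i$. The string of this \emph{child} yields the string of the parent under the local rule. In modes carry and pay, a flagged row has flagged children.
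\item In mode test, each of $a^{\pm1},b^{\pm1},c^{\pm1}$ maps the row, in order, onto a row with the same string. The generator $t$ fixes the first point. At a point $y$ other than the last, $t(ry)=s(r(ty))$ if $y$ displays the letter $s$, and $t(ry)=ry$ if it displays no letter. The automaton states form the run on the displayed string with the input bits $\mathbf 1\{ty=y\}$. The row is flagged only if this run accepts.
\end{enumerate}
Each rule is a conjunction of conditions at single nonblank points, involving boundedly many labels and equalities. For example, $s$ maps a row in order onto a row if it preserves the properties of being first and of being last, and $s(ry)=r(sy)$ at each point that is not last.

Define a score $\varphi_*$ by subtracting $9$ at each point that violates a condition, and adding $1$ at each start mark whose label is flagged and has mode pay.

\begin{lemma}\label{lem:univ}
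We have $\val(\varphi_*)=\sum_{j\geq1}2^{-l_j-1}\val(P_j)$.
\end{lemma}

\begin{IEEEproof}
\textbf{Lower bound.} Fix $j_0$. For each $j\leq j_0$, take an action on a set $\Omega_j$ in which $P_j$ holds at a fraction $v_j$ of the points. Form $\prod_j|\Omega_j|$ complete binary trees of rows, with leaves of length one and top rows of length $l_{j_0}$. Rows of length $k$ carry $\pi_k$. If there are $n_1$ leaves, then the rows have at most $n_1\sum_kk2^{1-k}=4n_1$ points. Add blank points to reach $4n_1$, and let $z$ consist of $4$-cycles with one leaf each.

For each $j\leq j_0$, flag a fraction $v_j$ of the rows of length $l_j$, together with their descendants down to length $k_j$. Identify the rows of length $k_j$ with copies of $\Omega_j$, so that the flagged rows are the points at which $P_j$ holds. This defines $a,b,c$ on these rows, and rule 4) defines $t$. Extend all partial injections to permutations. No condition is violated, and the average score is $\sum_{j\leq j_0}2^{-l_j-1}v_j$.

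\textbf{Upper bound.} Consider a labeled action on $n$ points, of which $D$ violate a condition. A row is \emph{sound} if it contains no such point. A row of length $k$ is \emph{correct} if it carries $\pi_k$. Let $n_k$ be the number of rows of length $k$. Among them, let $d_k$ be unsound, $b_k$ incorrect, and $f_k$ sound, correct, and flagged. Then $\sum_kd_k\leq D$.

Rule 2) gives $n_1\leq n/4+d_1$ and $b_1\leq d_1$. All children of sound rows are distinct, and both children of a sound incorrect row are incorrect. Thus $n_{k+1}\leq n_k/2+d_{k+1}$ and $b_{k+1}\leq b_k/2+d_{k+1}$. With $e_k=\sum_{i\leq k}2^{i-k}d_i$, we obtain
\begin{equation}\label{eq:rows}
n_k\leq2^{-k-1}n+e_k,\qquad b_k\leq e_k,\qquad\sum_ke_k\leq2D .
\end{equation}

Each of $a,b,c$ defines a partial injection on the correct rows of length $k_j$, consisting of those rows that it maps in order onto another such row. Extend these injections to permutations. The extensions and their inverses agree with the given generators on sound rows. Evaluating $P_j$ from a row $x$ visits the rows $ux$, where $u$ is a prefix of one of its words. All these rows are sound, except for at most $(|P_j|+1)d_{k_j}$ choices of $x$.

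If they are all sound, induction with rule 4) shows that $t$ maps each point of $x$ to the corresponding point of $ux$, where $u$ is the part of the current word read so far. The automaton then receives the true inputs, so a flag on $x$ implies $P_j(x)=1$. Therefore
\[
f_{k_j}\leq\val(P_j)\,n_{k_j}+(|P_j|+1)d_{k_j}.
\]
For $k_j\leq k<l_j$, rule 3) gives $2f_{k+1}\leq f_k+d_k+b_k$. Using $2^{l_j-k_j}\geq|P_j|+1$ and \eqref{eq:rows}, we get
\[
f_{l_j}\leq2^{-l_j-1}\val(P_j)\,n+e_{k_j}+d_{k_j}+\sum_{k_j\leq k<l_j}(d_k+b_k).
\]
The error terms sum over $j$ to at most $6D$. Unsound or incorrect rows collect at most $3D$ further rewards. The penalty $9D$ covers both.
\end{IEEEproof}

\subsection{Completion of the Proof}
Enumerating actions gives lower bounds that converge to each $\val(P_j)$, uniformly in $j$. Suppose that we can approximate $\val(\varphi_*)$. In Lemma~\ref{lem:univ}, subtract the lower bounds for more and more of the terms with index different from $j$. As the times $l_i$ are computable, this gives upper bounds that converge to $\val(P_j)$. We can then approximate every $\val(P_j)$ to any accuracy, and hence, by Lemma~\ref{lem:three}, the value of every score. By Proposition~\ref{prop:AL}, this decides the halting problem.

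Conversely, $\val(\varphi_*)$ is the supremum of a computable sequence of rational numbers, so an oracle for the halting problem computes it. Applying Theorem~\ref{th:univ} to $\varphi_*$ proves Theorem~\ref{th:main}.\hfill\IEEEQED

\section{Conclusion}\label{sec:con}
A joint leakage constraint on two functions makes the rate region of secure function computation uncomputable, although the region for one function is single-letter. This happens with a uniform binary vector source, noiseless encoder measurements, and linear functions. The optimal codes are sums of matched bits, and the whole difficulty lies in choosing the matching. Our alphabets are very large, and we have not tried to optimize $\epsilon_0$, so computable characterizations remain possible for small alphabets or ordered measurement channels. Remark~\ref{rem} removes the eavesdropper's side information when $J\geq3$. We do not know whether it can be removed when $J=2$.

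\end{document}
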